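\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsthm,amssymb,mathtools}
\usepackage[unicode]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\mS}{\mathsf{S}}
\newcommand{\mC}{\mathsf{C}}
\newcommand{\sloc}{\mathrm{sloc}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Spectral multipliers via the heat kernel]{Spectral multipliers on M\'etivier groups via the heat kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

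\begin{abstract}
We give a short proof of Niedorf's $L^p$-spectral multiplier theorem for sub-Laplacians on M\'etivier groups, with the sharp regularity condition $s>d\,|1/p-1/2|$. The two estimates that are needed, an $L^2$-$L^{p'}$ bound and a localization of convolution kernels in both layers, are read off from the formula for the heat kernel. No pair of dimensions needs separate treatment, and the range of exponents grows to $1\le p\le 2d_1/(d_1+2)$, where $d_1$ is the dimension of the first layer.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Spectral multipliers}

Given a non-negative self-adjoint operator $L$, one asks how smooth a bounded Borel function $F:\R\to\C$ has to be for $F(L)$ to be bounded on $L^p$. Smoothness is measured by
\[
\|F\|_{L^2_{s,\sloc}}=\sup_{t>0}\|F(t\,\cdot\,)\eta\|_{L^2_s(\R)},
\]
where $L^2_s(\R)$ is the Sobolev space of order $s$ and $0\ne\eta\in C_c^\infty(0,\infty)$. Up to equivalence, this norm is independent of $\eta$. For the Laplacian on $\R^n$, the Mikhlin--H\"ormander condition $s>n/2$ covers all $p\in(1,\infty)$. In the Stein--Tomas range $1<p\le 2(n+1)/(n+3)$, the weaker condition $s>n(1/p-1/2)$ is enough \cite{Ch85,Se86}.

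\subsection{Sub-Laplacians on M\'etivier groups}

Let $G$ be a two-step stratified Lie group with Lie algebra $\g=\g_1\oplus\g_2$, and put
\[
d_1=\dim\g_1,\qquad d_2=\dim\g_2\ge1,\qquad d=d_1+d_2,\qquad Q=d_1+2d_2.
\]
A basis $X_1,\dots,X_{d_1}$ of $\g_1$, viewed as left-invariant vector fields, determines the sub-Laplacian
\begin{equation}\label{eq:L}
L=-(X_1^2+\dots+X_{d_1}^2).
\end{equation}
We declare this basis orthonormal and define skew-symmetric matrices $J_\mu$ by
\[
\langle J_\mu x,x'\rangle=\mu([x,x']),\qquad x,x'\in\g_1,\ \mu\in\g_2^*.
\]
One calls $G$ a \emph{M\'etivier group} if $J_\mu$ is invertible whenever $\mu\ne0$. In that case $d_1$ is even. Also $d_2\le d_1-1$, because for $x\neq0$ the map $\mu\mapsto J_\mu x$ embeds $\g_2^*$ into $x^\perp$.

On every stratified group, the condition $s>Q/2$ gives $L^p$-boundedness for $1<p<\infty$ \cite{Ch91,MaMe90}. It can be relaxed to $s>d/2$ on Heisenberg type groups \cite{MueSt94,He93} and on M\'etivier groups \cite{Ma12}. For a given $p$, no order below $d\,|1/p-1/2|$ can suffice \cite{MaMue16,MaMueNi23}. Building on his work on Heisenberg type groups \cite{Ni24}, Niedorf \cite[Theorem~1.1]{Ni25} reached this threshold on M\'etivier groups for $p\le p_{d_1,d_2}$, where
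\[
p_{d_1,d_2}=\frac{2(d_2+1)}{d_2+3},\qquad\text{except that}\qquad p_{8,6}=\frac{17}{12},\quad p_{8,7}=\frac{14}{11}.
\]
Singh \cite{Si26} gave another proof by way of Stein's square function. It has the same exceptional dimensions, and for general M\'etivier groups with $(d_1,d_2)=(4,3)$ it reaches $p\le 6/5$ rather than $p\le4/3$. On the Heisenberg groups $\mathbb H_n$, where $p_{d_1,d_2}=1$, M\"uller, Niedorf, Seeger and Stovall \cite{MNSS26} obtained the range $p\le 2(d_1+2)/(d_1+5)$ using Fourier integral operators. They also asked for improved ranges on M\'etivier groups.

\subsection{Statement of the main result}

We give a short proof of Niedorf's theorem in the following form.

\begin{theorem}\label{thm:main}
Let $L$ be a sub-Laplacian \eqref{eq:L} on a M\'etivier group $G$, and let
\begin{equation}\label{eq:range}
1\le p\le \frac{2d_1}{d_1+2}.
\end{equation}
\begin{enumerate}
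\item If $p>1$ and $s>d(1/p-1/2)$, then every bounded Borel function $F:\R\to\C$ satisfies
\[
\|F(L)\|_{L^p(G)\to L^p(G)}\le C_{p,s}\|F\|_{L^2_{s,\sloc}}.
\]
\item If $\delta>d(1/p-1/2)-1/2$, then $\sup_{t\ge0}\|(1-tL)_+^\delta\|_{L^p(G)\to L^p(G)}<\infty$.
\end{enumerate}
\end{theorem}

Since $d_2+1\le d_1$, we have
\[
p_{d_1,d_2}\le \frac{2(d_2+1)}{d_2+3}\le\frac{2d_1}{d_1+2}.
\]
Thus Theorem~\ref{thm:main} contains \cite[Theorem~1.1]{Ni25} in all dimensions. For $(d_1,d_2)=(8,6)$ and $(8,7)$ the range becomes $p\le 8/5$. On $\mathbb H_n$, the range \eqref{eq:range} equals that of \cite{MNSS26} if $n=2$ and is larger if $n\ge3$. For $n=1$ their range is larger.

Apart from textbook tools, the proof uses two classical facts about $L$: the formula for its heat kernel (Proposition~\ref{prop:heat}) and the Littlewood--Paley inequality \eqref{eq:LP}.

\subsection{Structure of the paper}

Section~\ref{sec:sketch} outlines the argument and its relation to earlier work. Section~\ref{sec:heat} recalls the heat kernel. Section~\ref{sec:reduction} reduces Theorem~\ref{thm:main} to a decomposition of kernels into blocks. The two main estimates are proved in Sections~\ref{sec:restriction} and~\ref{sec:pointwise} and combined in Section~\ref{sec:proof}.

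\subsection{Notation}

We let $\N=\{0,1,2,\dots\}$. For $1\le p<2$, we write $p'$ for the dual exponent and define $q$ by
\[
\frac1q=\frac1p-\frac12=\frac12-\frac1{p'}.
\]
Then \eqref{eq:range} means $2\le q\le d_1$. We use exponential coordinates on $G$, so that
\[
(x,u)(x',u')=(x+x',u+u'+\tfrac12[x,x']),\qquad x,x'\in\g_1,\ u,u'\in\g_2,
\]
and Lebesgue measure is a bi-invariant Haar measure. Convolution is given by $f*K(g)=\int_G f(g')K(g'^{-1}g)\,dg'$, and dilations by $\delta_t(x,u)=(tx,t^2u)$. The spectral measure of $L$ is absolutely continuous \cite{Ch91}, so changing $F$ on a null set does not change $F(L)$.

The letters $R$ and $M$ always denote powers of two with $1\le M\le R$. Constants implicit in $\lesssim$ and $\sim$ may depend on $G$, $L$, the exponents, and the orders of differentiation or decay. They never depend on $R$, $M$ or the multiplier.

\section{Sketch of the proof}\label{sec:sketch}

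\subsection{The two estimates}

Let $F$ be supported in $[-1,1]$. Fourier inversion gives
\[
F(L)=\int_\R a(t)\,e^{-(1-it)L}\,dt,
\]
where $a$ has size $R^{-s}$ in $L^2$ on the set $|t|\sim R$. We localize to $|t|\sim R$ and to central frequencies $|\mu|\sim1/M$, treating all frequencies $|\mu|\lesssim 1/R$ as one piece with $M=R$. The heat kernel formula gives two facts about the resulting operator.

First, for $|t|\lesssim M$ the heat kernel at time $1-it$ disperses like the Euclidean one on $\R^{d_1}$. A $TT^*$ argument on $O(R/M)$ time intervals then bounds the $L^2$-$L^{p'}$ norm by $M^{-d_2/q}(R/M)^{1/2}R^{-s}$, up to a logarithm.

Second, each $\mu$-derivative of the heat kernel costs a factor $MR$. Hence the convolution kernel is concentrated on the box $|x|\lesssim M$, $|u|\lesssim MR$.

Applying H\"older's inequality on translates of this box leads to the bound
\[
(M^{d}R^{d_2})^{1/q}\,M^{-d_2/q}(R/M)^{1/2}R^{-s}=R^{d/q-s}(M/R)^{d_1/q-1/2},
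\]
which is summable because $s>d/q$ and $q\le d_1$.

\subsection{Relation to earlier work}

Combining an $L^p$-$L^2$ bound with H\"older's inequality on the support of a kernel is the method of Fefferman and Stein \cite{Fe73}. The weighted form of it that we use to sum over spectral scales is modeled on Christ \cite{Ch85}. Expansions in the operators $e^{-(1-it)L}$ are standard, see \cite{DuOuSi02}, and so is the passage from dispersive to restriction type estimates, see \cite{ChOuSiYa16}. The heat kernel formula is combined with central frequency cut-offs in \cite{MaMue16}, and on Heisenberg type groups in \cite{MueSe15}.

The closest work is \cite{Ni25}, from which we take the two-parameter decomposition and the use of anisotropic boxes. Niedorf observed that a localization to $|u|\lesssim MR$ would remove the exceptional dimensions \cite[Section~2.3 and Remark~8.5]{Ni25}. The obstacle there is that the eigenvalues and eigenprojections of $J_\mu$ need not be smooth in $\mu$. His proof therefore works with $|u|\lesssim R^2$, compensates by Adams' theorem on vector fields on spheres, and treats $(d_1,d_2)=(4,3)$ by a separate analysis of $\mathfrak{so}_4$.

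We get around this obstacle by differentiating only entire functions of the matrix $J_\mu$ and their inverses (Section~\ref{sec:pointwise}). This removes the case distinctions, Adams' theorem, the Laguerre calculus and both weighted Plancherel estimates. The short argument of Section~\ref{sec:restriction} replaces the restriction type theorem of \cite{Ni25R}, which rests on spectral cluster estimates and the Stein--Tomas theorem. Finite propagation speed and the abstract multiplier theorem of \cite{ChOuSiYa16} are not needed either.

\section{The heat kernel}\label{sec:heat}

From now on, $G$ is a M\'etivier group and $m=d_1/2$. For each $\mu$, the space $\g_1$ is an orthogonal sum of $m$ planes on which $-J_\mu^2$ acts by scalars $b_1^2,\dots,b_m^2$, where $b_n=b_n^\mu\ge0$. We write $x=x^{(1)}+\dots+x^{(m)}$ accordingly.

The operator $L$ does not depend on an inner product on $\g_2$. By the M\'etivier condition and compactness of the unit sphere, we may choose one such that, for some $\kappa\ge1$,
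\begin{equation}\label{eq:metivier}
|\mu|\le b_n^\mu\le\kappa|\mu|\qquad\text{for all }\mu\text{ and }n.
\end{equation}
Let $f^\mu(x)=\int_{\g_2}f(x,u)e^{-i\langle\mu,u\rangle}du$. The following Mehler type formula is classical; see \cite{Cy79}, or \cite[Proposition~4]{MaMue16} for complex times.

\begin{proposition}\label{prop:heat}
If $\Re z>0$, then $e^{-zL}f=f*h_z$, where $h_z$ is a Schwartz function and
\begin{equation}\label{eq:heat}
h_z^\mu(x)=\prod_{n=1}^m\frac{b_n}{4\pi\sinh(zb_n)}\,\exp\Big(-\frac14\sum_{n=1}^m b_n\coth(zb_n)\,|x^{(n)}|^2\Big).
\end{equation}
For $\mu=0$, the right-hand side is understood as a limit.
\end{proposition}

We will use two elementary identities, valid for $z=\sigma+i\tau$ with $\sigma>0$ and for $b>0$:
\begin{equation}\label{eq:identities}
|\sinh(zb)|^2=\sinh^2(\sigma b)+\sin^2(\tau b),\qquad
\Re\coth(zb)=\frac{\sinh(2\sigma b)}{2\,|\sinh(zb)|^2}.
\end{equation}

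For a bounded Borel function $\chi$ on $\g_2^*$, define $\chi(\U)$ by $(\chi(\U)f)^\mu=\chi(\mu)f^\mu$. As $\g_2$ is central, $\chi(\U)$ commutes with all functions of $L$. If $\chi\in C_c^\infty(\g_2^*)$, the convolution kernel of $e^{-zL}\chi(\U)$ is
\begin{equation}\label{eq:kernel}
k_{z,\chi}(x,u)=(2\pi)^{-d_2}\int_{\g_2^*}h_z^\mu(x)\,\chi(\mu)\,e^{i\langle\mu,u\rangle}\,d\mu.
\end{equation}
Fix a smooth function $\phi:\g_2^*\to[0,1]$ that equals $1$ for $|\mu|\le1$ and vanishes for $|\mu|\ge2$. Put
\[
\chi_{R,M}(\mu)=\begin{cases}\phi(M\mu)-\phi(2M\mu)&\text{if }M<R,\\ \phi(R\mu)&\text{if }M=R.\end{cases}
\]
Then $\sum_{M\le R}\chi_{R,M}=\phi$ for each $R$. On $\supp\chi_{R,M}$ we have $|\mu|\le 2/M$, and also $|\mu|\ge1/(2M)$ if $M<R$.

\begin{lemma}\label{lem:low}
If $F$ is continuous and supported in $[-1,1]$, then $F(L)=F(L)\phi(\U)$.
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the space of all $f\in L^2(G)$ with $f^\mu=0$ for almost all $|\mu|<1$. It reduces $L$ and contains the range of $1-\phi(\U)$. For $t>0$ and $|\mu|\ge1$, \eqref{eq:heat} and \eqref{eq:metivier} give
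\[
\|h_t^\mu\|_{L^1(\g_1)}=\prod_{n=1}^m\frac1{\cosh(tb_n)}\le 2e^{-t}.
\]
Moreover, $|(f*h_t)^\mu|$ is bounded by the Euclidean convolution of $|f^\mu|$ and $|h_t^\mu|$. By Young's inequality and Plancherel's theorem, $e^{-tL}$ has norm at most $2e^{-t}$ on $\mathcal H$. Letting $t\to\infty$ shows that $L\ge1$ on $\mathcal H$, so $F(L)$ vanishes there.
\end{proof}

\section{Reduction of Theorem~\ref{thm:main} to a block decomposition}\label{sec:reduction}

A \emph{box} is a set of the form
\[
B=B(\rho,\sigma)=\{(x,u):|x|\le\rho,\ |u|\le\sigma\}\qquad\text{with }0<\rho^2\le\sigma.
\]
Dilates of boxes are boxes. Since $|[x,x']|\le\kappa|x||x'|$ by \eqref{eq:metivier}, every box satisfies
\begin{equation}\label{eq:box}
B^{-1}=B,\qquad BB\subseteq BBB\subseteq\delta_{3\kappa}B.
\end{equation}
By \eqref{eq:box}, the Vitali covering argument applies to the sets $g\,\delta_tB$ with constants independent of $B$. Hence the maximal operator
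\[
\mathcal M_Bw(g)=\sup_{t>0}\frac1{|\delta_tB|}\int_{g\,\delta_tB}|w|
\]
is bounded on $L^r(G)$ for $1<r\le\infty$, uniformly in $B$.

\begin{definition}
Let $1\le p<2$. For $K\in L^1(G)\cap L^\infty(G)$, let $\|K\|_*$ be the norm of $f\mapsto f*K$ from $L^2(G)$ to $L^{p'}(G)$. We call $K$ a \emph{$p$-block} on the box $B$ if
\[
\supp K\subseteq B\qquad\text{and}\qquad \|K\|_*\le|B|^{-1/q}.
\]
\end{definition}

If $K$ is a $p$-block on $B$, a change of variables shows that $t^{-Q}K\circ\delta_{1/t}$ is a $p$-block on $\delta_tB$. For $p=1$ we have $\|K\|_*=\|K\|_2$, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:1-block}
\|K\|_1\le1\qquad\text{for every $1$-block }K.
\end{equation}

\begin{lemma}\label{lem:weight}
Let $K$ be a $p$-block on some dilate of the box $B$. Then, for all $f\in L^2(G)$ and all measurable $w\ge0$,
\[
\int_G|f*K|^2\,w\le C\int_G|f|^2\,\big(\mathcal M_B(w^{q/2})\big)^{2/q},
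\]
where $C$ does not depend on $B$ or $K$. In particular, $\|f*K\|_2^2\le C\|f\|_2^2$.
\end{lemma}

\begin{proof}
Dilating $B$ does not change $\mathcal M_B$, so we may assume that $K$ is a $p$-block on $B$. On $gB$, the function $f*K$ agrees with $(f\mathbf 1_{gBB})*K$. Since $2/p'+2/q=1$, H\"older's inequality gives
\[
\int_{gB}|f*K|^2\,w\le\Big(\frac1{|B|}\int_{gB}w^{q/2}\Big)^{2/q}\int_{gBB}|f|^2 .
\]
If $g'\in gBB$, then $gB\subseteq g'\delta_{3\kappa}B$ by \eqref{eq:box}. Therefore
\[
\int_{gB}|f*K|^2\,w\lesssim\int_{gBB}|f|^2\,\big(\mathcal M_B(w^{q/2})\big)^{2/q}.
\]
Now integrate over $g\in G$, and use Fubini's theorem and $|BB|\lesssim|B|$.
\end{proof}

The next proposition is proved in Section~\ref{sec:proof}.

\begin{proposition}\label{prop:blocks}
Let $p$ satisfy \eqref{eq:range} and let $s>d/q$. There are countably many boxes $B_\nu$ and numbers $c_\nu>0$ with $\sum_\nu c_\nu<\infty$ that have the following property. If $\supp F\subseteq[-1,1]$ and $\|F\|_{L^2_s}\le1$, then
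\[
F(L)f=\sum_\nu c_\nu\,f*K_\nu\qquad\text{for all }f\in L^2(G),
\]
where $K_\nu$ is a $p$-block on $B_\nu$.
\end{proposition}

The series converges absolutely in $L^2$ by Lemma~\ref{lem:weight}. Note that only the blocks $K_\nu$ depend on $F$.

We also need the Littlewood--Paley inequality: if $\psi\in C_c^\infty(0,\infty)$ and $1<r<\infty$, then
\begin{equation}\label{eq:LP}
\Big\|\Big(\sum_{k\in\Z}|\psi(4^kL)f|^2\Big)^{1/2}\Big\|_r\le C_{\psi,r}\|f\|_r .
\end{equation}
It holds on every stratified group. Indeed, by Khintchine's inequality it follows from the multiplier theorem of \cite{Ch91,MaMe90} quoted in the introduction, applied to the smooth multipliers $\sum_k\pm\psi(4^k\,\cdot\,)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Proposition~\ref{prop:blocks}]
(1) Choose $p_0\in(1,p)$ so close to $p$ that $s>d/q_0$, where $1/q_0=1/p_0-1/2$. Then $q_0<q$. Let $B_\nu$ and $c_\nu$ be given by Proposition~\ref{prop:blocks} for $p_0$ and $s$.

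Choose a real function $\psi\in C_c^\infty(1/8,1)$ with $\sum_{k\in\Z}\psi(4^k\lambda)^3=1$ for $\lambda>0$, and put $F_k=F(4^{-k}\,\cdot\,)\psi$. Since $\|F_k\|_{L^2_s}\lesssim\|F\|_{L^2_{s,\sloc}}$, we may assume that $\|F_k\|_{L^2_s}\le1$ for all $k$. We apply Proposition~\ref{prop:blocks} to $F_k$ and use the homogeneity of $L$. This gives
\[
F_k(4^kL)f=\sum_\nu c_\nu\,f*K_{\nu,k},
\]
where $K_{\nu,k}$ is a $p_0$-block on $\delta_{2^k}B_\nu$.

Let $f,\varphi\in C_c^\infty(G)$, and write $f_k=\psi(4^kL)f$ and $\varphi_k=\psi(4^kL)\varphi$. Suppose that $w\ge0$ and $\|w\|_{q/2}\le1$. By Lemma~\ref{lem:weight},
\[
\int_G\sum_k|f_k*K_{\nu,k}|^2\,w\lesssim\int_G\sum_k|f_k|^2\,\big(\mathcal M_{B_\nu}(w^{q_0/2})\big)^{2/q_0}\lesssim\|f\|_{p'}^2 .
\]
The last step uses H\"older's inequality with the dual exponents $p'/2$ and $q/2$, the inequality \eqref{eq:LP}, and the boundedness of $\mathcal M_{B_\nu}$ on $L^{q/q_0}$. Taking the supremum over $w$, we obtain
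\[
\Big\|\Big(\sum_k|f_k*K_{\nu,k}|^2\Big)^{1/2}\Big\|_{p'}\lesssim\|f\|_{p'}\qquad\text{uniformly in }\nu.
\]
Since $\langle F(L)f,\varphi\rangle=\sum_k\langle F_k(4^kL)f_k,\varphi_k\rangle$, the Cauchy--Schwarz and H\"older inequalities and \eqref{eq:LP} yield
\[
|\langle F(L)f,\varphi\rangle|\le\sum_\nu c_\nu\int_G\sum_k|f_k*K_{\nu,k}|\,|\varphi_k|\lesssim\|f\|_{p'}\|\varphi\|_p .
\]
Thus $F(L)^*=\overline F(L)$ is bounded on $L^p$. Replacing $F$ by $\overline F$ proves (1).

(2) The case $t=0$ is trivial, and by homogeneity it suffices to consider $t=1$. Choose $s$ with $d/q<s<\delta+1/2$. Let $F(\lambda)=(1-\lambda)_+^\delta\,\theta(\lambda)$, where $\theta$ is smooth, equals $1$ on $[0,\infty)$, and vanishes on $(-\infty,-1]$. Then $F(L)=(1-L)^\delta_+$, the function $F$ is supported in $[-1,1]$, and both $\|F\|_{L^2_s}$ and $\|F\|_{L^2_{s,\sloc}}$ are finite. If $p>1$, we apply (1). If $p=1$, we apply Proposition~\ref{prop:blocks} and \eqref{eq:1-block}.
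\end{proof}

\section{A truncated restriction type estimate}\label{sec:restriction}

\begin{proposition}\label{prop:restriction}
Let $p$ satisfy \eqref{eq:range}, and let $a\in L^2(\R)$ be supported in $[-R,R]$. Then
\[
\Big\|\int a(t)\,e^{-(1-it)L}\chi_{R,M}(\U)\,dt\Big\|_{2\to p'}\lesssim M^{-d_2/q}\Big(\frac RM\log(2R)\Big)^{1/2}\|a\|_2 .
\]
\end{proposition}

\begin{proof}
Write $\chi=\chi_{R,M}$, and let $z=2-i\tau$ with $|\tau|\le M/(2\kappa)$. For $\mu\in\supp\chi$ we have $|\tau b_n|\le1$ by \eqref{eq:metivier}. Hence \eqref{eq:identities} gives $|\sinh(zb_n)|\gtrsim(1+|\tau|)b_n$ and shows that the exponential in \eqref{eq:heat} has modulus at most $1$. By \eqref{eq:kernel},
\[
\|e^{-zL}\chi(\U)^2\|_{1\to\infty}=\|k_{z,\chi^2}\|_\infty\lesssim M^{-d_2}(1+|\tau|)^{-d_1/2}.
\]
The same operator is a contraction on $L^2$. The Riesz--Thorin theorem and the assumption $q\le d_1$ therefore give
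\begin{equation}\label{eq:dispersive}
\|e^{-zL}\chi(\U)^2\|_{p\to p'}\lesssim M^{-2d_2/q}(1+|\tau|)^{-1}.
\end{equation}

Split $[-R,R]$ into $O(R/M)$ intervals $I$ of length at most $M/(2\kappa)$, and put $T_I=\int_Ia(t)e^{-(1-it)L}\chi(\U)\,dt$. Then
\[
T_IT_I^*=\int_I\int_Ia(t)\overline{a(t')}\,e^{-(2-i(t-t'))L}\chi(\U)^2\,dt\,dt'.
\]
By \eqref{eq:dispersive} and Young's inequality on $\R$,
\begin{align*}
\|T_I\|_{2\to p'}^2=\|T_IT_I^*\|_{p\to p'}
&\lesssim M^{-2d_2/q}\int_I\int_I\frac{|a(t)|\,|a(t')|}{1+|t-t'|}\,dt\,dt'\\
&\lesssim M^{-2d_2/q}\log(2R)\,\|a\|_{L^2(I)}^2 .
\end{align*}
We take square roots and sum over $I$ using the Cauchy--Schwarz inequality.
\end{proof}

\section{A pointwise estimate on both layers}\label{sec:pointwise}

\begin{proposition}\label{prop:pointwise}
Let $\chi=\chi_{R,M}$, and let $z=1-it$ with $|t|\le R$. Then, for every $N\in\N$,
\[
|k_{z,\chi}(x,u)|\le C_N\Big(1+\frac{|x|}M+\frac{|u|}{MR}\Big)^{-N}.
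\]
\end{proposition}

\begin{proof}
Let $D_j=(MR)^{-1}\partial_{\mu_j}$. It suffices to show that, for some $c>0$ and all multi-indices $\beta$,
\begin{equation}\label{eq:goal}
|D^\beta h_z^\mu(x)|\lesssim e^{-c|x|^2/M^2}\qquad\text{for }\mu\in\supp\chi .
\end{equation}
Indeed, $|D^\beta\chi|\lesssim1$ and $|\supp\chi|\lesssim1$, so the claim then follows by integrating by parts in \eqref{eq:kernel}.

\smallskip
(1) \emph{The heat kernel in matrix form.} The matrix $H=iJ_\mu$ is Hermitian and linear in $\mu$. Put
\[
\mC=\cosh(zH),\qquad \mS=\int_0^z\cosh(\zeta H)\,d\zeta ,
\]
where we integrate along the line segment. For $\mu\neq0$ we have $\mS=H^{-1}\sinh(zH)$. Both $\mC$ and $\mS$ are entire functions of the real symmetric matrix $H^2=-J_\mu^2$. Hence they are smooth in $\mu$, commute with each other, and equal their transposes. On the $n$-th plane they act by the scalars $\cosh(zb_n)$ and $\sinh(zb_n)/b_n$. Since $|\sinh(zb_n)|\ge b_n$ by \eqref{eq:identities}, we have $\|\mS^{-1}\|\le1$.

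Formula \eqref{eq:heat} now reads
\begin{equation}\label{eq:matrix}
h_z^\mu(x)=\alpha\exp\big(-\tfrac14\,x^\top\mS^{-1}\mC\,x\big),\qquad \alpha^2=(4\pi)^{-d_1}(\det\mS)^{-1}.
\end{equation}
Here $\alpha=h_z^\mu(0)$ is continuous in $\mu$ and nowhere zero, so the second equation shows that it is smooth.

Let $y=\mS^{-1}x\in\C^{d_1}$. By \eqref{eq:identities},
\[
\Re\big(x^\top\mS^{-1}\mC\,x\big)=\sum_{n=1}^m\frac{b_n\sinh(2b_n)}{2\,|\sinh(zb_n)|^2}\,|x^{(n)}|^2\ge|y|^2 .
\]
Since $|\alpha|\le1$, it follows that
\begin{equation}\label{eq:gauss}
|h_z^\mu(x)|\le e^{-|y|^2/4}.
\end{equation}

\smallskip
(2) \emph{Derivatives of $\mC$ and $\mS$.} We claim that, for all multi-indices $\beta$,
\begin{equation}\label{eq:CS}
\|\partial_\mu^\beta\mC\|\lesssim R^{|\beta|},\qquad\|\partial_\mu^\beta\mS\|\lesssim MR^{|\beta|}\qquad\text{on }\supp\chi .
\end{equation}
Let $|\mu|\le2$, $|\Re\zeta|\le1$ and $|\zeta|\le2R$. Then $\|e^{\zeta H}\|\lesssim1$, because $H$ is Hermitian and bounded. In Duhamel's formula
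\[
\partial_{\mu_j}e^{\zeta H}=\zeta\int_0^1e^{r\zeta H}(\partial_{\mu_j}H)\,e^{(1-r)\zeta H}\,dr ,
\]
the matrix $\partial_{\mu_j}H$ is constant. Induction on $|\beta|$ thus gives $\|\partial_\mu^\beta e^{\zeta H}\|\lesssim R^{|\beta|}$.

This proves the bound for $\mC$. If $M=R$, it also proves the bound for $\mS$, by the integral defining $\mS$. If $M<R$, then $|\mu|\sim1/M$. By the M\'etivier condition, $H^{-1}$ is smooth and homogeneous of degree $-1$ away from $\mu=0$. Hence $\|\partial_\mu^\beta H^{-1}\|\lesssim M^{1+|\beta|}\le MR^{|\beta|}$, and the Leibniz rule applied to $\mS=H^{-1}\sinh(zH)$ gives \eqref{eq:CS}.

\smallskip
(3) \emph{Derivatives of the heat kernel.} Call a scalar or matrix valued function $E$ of $\mu$ \emph{tame} if, for every $\beta$, the function $D^\beta E$ is bounded on $\supp\chi$, uniformly in $R$, $M$ and $t$. Sums, products and $D$-derivatives of tame functions are tame. By \eqref{eq:CS}, the matrices
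\[
D_j\mS\qquad\text{and}\qquad E_j=(D_j\mC)\,\mS-(D_j\mS)\,\mC
\]
are tame. So is $\mS^{-1}$, by induction, since $\|\mS^{-1}\|\le1$ and $D_j(\mS^{-1})=-\mS^{-1}(D_j\mS)\mS^{-1}$.

The key point is that $\mS^{-1}\mC=\mC\,\mS^{-1}$ implies
\[
D_j(\mS^{-1}\mC)=\mS^{-1}D_j\mC-\mS^{-1}(D_j\mS)\,\mC\,\mS^{-1}=\mS^{-1}E_j\,\mS^{-1}.
\]
Thus the derivative of the exponent in \eqref{eq:matrix} is a tame quadratic form in $y$, the same vector that appears in \eqref{eq:gauss}. More precisely, since $x^\top\mS^{-1}=y^\top$, we have
\begin{align*}
D_jh_z^\mu(x)&=-\Big(\tfrac12\tr(\mS^{-1}D_j\mS)+\tfrac14\,y^\top E_j\,y\Big)\,h_z^\mu(x),\\
D_jy&=-\mS^{-1}(D_j\mS)\,y .
\end{align*}
By induction, $D^\beta h_z^\mu(x)=P_\beta(y)\,h_z^\mu(x)$, where $P_\beta$ is a polynomial of degree at most $2|\beta|$ with tame coefficients. Together with \eqref{eq:gauss}, this gives
\[
|D^\beta h_z^\mu(x)|\lesssim(1+|y|)^{2|\beta|}e^{-|y|^2/4}\lesssim e^{-|y|^2/8}.
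\]
Finally, $|x|=|\mS y|\lesssim M|y|$ by \eqref{eq:CS}, and \eqref{eq:goal} follows.
\end{proof}

\section{Proof of the block decomposition}\label{sec:proof}

\begin{proof}[Proof of Proposition~\ref{prop:blocks}]
Note that $s>d/q\ge d/d_1>1$, so we may take $F$ to be continuous. Fix $\gamma>0$ so small that
\[
\varepsilon:=s-d/q-\gamma Q/q>0 .
\]

(1) \emph{Decomposition of the operator.} Fourier inversion applied to $e^\lambda F(\lambda)$ gives
\[
F(\lambda)=\int_\R a(t)\,e^{-(1-it)\lambda}\,dt,\qquad\text{where }\int_\R(1+|t|)^{2s}|a(t)|^2\,dt\lesssim1 .
\]
Let $a_1=a\mathbf 1_{\{|t|\le1\}}$, and let $a_R=a\mathbf 1_{\{R/2<|t|\le R\}}$ for $R\ge2$. Then $\|a_R\|_2\lesssim R^{-s}$ and $\|a_R\|_1\lesssim R^{1/2-s}\le1$. By Lemma~\ref{lem:low},
\[
F(L)=\sum_R\sum_{M\le R}T_{R,M},\qquad T_{R,M}=\int a_R(t)\,e^{-(1-it)L}\chi_{R,M}(\U)\,dt,
\]
with convergence in the operator norm on $L^2$.

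Fix $R$ and $M$, and let $K$ be the convolution kernel of $T_{R,M}$. Propositions~\ref{prop:restriction} and~\ref{prop:pointwise} give
\begin{align}
\|K\|_*&\lesssim M^{-d_2/q}(R/M)^{1/2}R^{-s}\log(2R),\label{eq:K1}\\
|K(x,u)|&\le C_N\Big(1+\frac{|x|}M+\frac{|u|}{MR}\Big)^{-N}.\label{eq:K2}
\end{align}
Since $M\le R$, the sets $B_j=\delta_{2^jR^\gamma}B(M,MR)$, $j\in\N$, are boxes. They do not depend on $F$, and
\[
|B_j|\sim(2^jR^\gamma)^QM^dR^{d_2}\le(2^jR^\gamma)^QR^Q .
\]
We write $K=\sum_{j\ge0}K_j$, where $K_0=K\mathbf 1_{B_0}$ and $K_j=K\mathbf 1_{B_j\setminus B_{j-1}}$ for $j\ge1$. By \eqref{eq:K2}, this series converges in every $L^r$, $1\le r\le\infty$.

\smallskip
(2) \emph{The case $j\ge1$.} By \eqref{eq:K2}, we have $\|K_j\|_\infty\lesssim(2^jR^\gamma)^{-N}$. Young's inequality gives $\|K_j\|_*\le\|K_j\|_{q'}\le|B_j|^{1-1/q}\|K_j\|_\infty$. Choosing $N$ large, we obtain
\begin{equation}\label{eq:far}
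|B_j|^{1/q}\|K_j\|_*\lesssim(2^jR^\gamma)^{Q-N}R^Q\le2^{-j}R^{-\varepsilon}.
\end{equation}

\smallskip
(3) \emph{The case $j=0$.} By \eqref{eq:K1} and $q\le d_1$,
\begin{align*}
|B_0|^{1/q}\|K\|_*&\lesssim R^{\gamma Q/q}(M^dR^{d_2})^{1/q}\,M^{-d_2/q}(R/M)^{1/2}R^{-s}\log(2R)\\
&=R^{-\varepsilon}(M/R)^{d_1/q-1/2}\log(2R)\le R^{-\varepsilon}\log(2R).
\end{align*}
Since $K_0=K-\sum_{j\ge1}K_j$ and $|B_0|\le|B_j|$, it follows from \eqref{eq:far} that
\[
|B_0|^{1/q}\|K_0\|_*\lesssim R^{-\varepsilon}\log(2R).
\]

\smallskip
(4) \emph{Summation.} We have shown that each $K_j$ is $c_{R,M,j}$ times a $p$-block on $B_j$, where
\[
c_{R,M,j}=C\,2^{-j}R^{-\varepsilon}\log(2R)
\]
and $C$ is independent of $F$, $R$, $M$ and $j$. For each $R$ there are $1+\log_2R$ values of $M$. As $R$ runs over powers of two, we get $\sum_{R,M,j}c_{R,M,j}<\infty$. This proves Proposition~\ref{prop:blocks} with $\nu=(R,M,j)$, and with it Theorem~\ref{thm:main}.
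\end{proof}

\end{document}
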